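\documentclass[10pt,a4paper]{article}
\usepackage{titlesec}
\titleformat*{\section}{\centering\bfseries\large}
\titleformat*{\subsection}{\centering\bfseries}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pP}{\mathfrak p}
\newcommand{\aA}{\mathfrak a}
\newcommand{\dD}{\mathfrak d}
\newcommand{\KK}{\mathfrak K}

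\begin{document}
\title{A short proof of the finiteness of irreducible\\ fake products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent D\v{z}ambi\'c proved that, in all dimensions together, only finitely many compact quotients of $\HH^n$ by irreducible torsion-free lattices have the Betti numbers of $(\PP^1)^n$. We give a simpler proof. It needs neither the Chinburg--Friedman inequality nor the classification of maximal arithmetic lattices, and it uses no regulator estimate and no Odlyzko bound. The analytic part consists of one logarithmic differentiation in Hecke's integral formula. We also construct a fake $(\PP^1)^4$ from a quintic field.
\end{abstract}

\section{Introduction}

Prasad and Yeung \cite{PY} studied compact locally hermitian symmetric manifolds whose Betti numbers agree with those of the compact dual. When the universal covering is a power $\HH^n$ of the upper half plane, the compact dual is $(\PP^1)^n$ and one speaks of a \emph{fake $(\PP^1)^n$}. For $n=2$ these are fake quadrics, see \cite{Shavel,LSV}. Products of fake quadrics occur in every even dimension. For irreducible lattices the picture is different, as D\v{z}ambi\'c showed in \cite[Theorem A]{Dz}. The purpose of this note is a short proof of his theorem.

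\medskip
\noindent\textbf{Theorem A} (D\v{z}ambi\'c; see Corollary \ref{fake}). The dimension of an irreducible fake $(\PP^1)^n$ is bounded by an absolute constant. Up to isomorphism, and counting all $n\geq2$ together, there are only finitely many irreducible fake $(\PP^1)^n$.

\medskip
Let $\mu(\Gamma)$ be the hyperbolic volume of $\Gamma\backslash\HH^n$ divided by $(4\pi)^n$. A fake $(\PP^1)^n$ has $\mu=1$, so Theorem A is the case $B=1$ of the following statement. The same case contains the theorem on maximal lattices \cite[Theorem 3.2]{Dz}.

\medskip
\noindent\textbf{Theorem B} (see Theorems \ref{bound} and \ref{finite}). Every irreducible lattice $\Gamma<\PSL_2(\RR)^n$, $n\geq 2$, satisfies $\mu(\Gamma)\geq e^{-78}(15/13)^n$. For each $B>0$, the irreducible lattices with $\mu(\Gamma)\leq B$ form finitely many conjugacy classes, counting all $n\geq 2$ together.

\medskip
The difficulty lies in the class number of the field of definition, which enters the volume estimate in the denominator. The proof in \cite{Dz} starts from Borel's description of the maximal lattices \cite{Borel81}. It bounds the degree of the field by an inequality of Chinburg and Friedman \cite{CF}, which combines the Brauer--Siegel inequality, Zimmert's regulator bound, and Odlyzko's discriminant bounds for a class field. A second use of the first two tools then bounds the discriminant. The related volume estimates in \cite{BGLS,Dz2,LSV} also go through the method of \cite{CF}.

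We count ideal classes by means of ideals of small norm instead. A single inequality (Lemma \ref{classes}) bounds the class number from above and the discriminant from below, and the regulator never has to be estimated. The argument succeeds because $(4\pi e^{\gamma})^{3/2}>8\pi^2$, that is, $e^{3\gamma}>\pi$, where $\gamma$ is Euler's constant.

The ideas behind our two lemmas are old. Pairing an ideal class with its twin, and using the monotonicity of a completed partial zeta function, is due to Zimmert \cite{Zimmert}. Lemma \ref{classes} is a weak form of his twin class theorem, with the primes of norm $2$ taken into account. The discriminant bound that it contains is of the kind found by Stark \cite{Stark}. Lemma \ref{index} is a crude version of Borel's index computations \cite{Borel81}. Our contribution is the observation that these weak forms, which we prove in full, are enough.

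The paper \cite{Dz} has a second, computational part, on lattices contained in the norm-one group of a maximal order. We do not reprove it. In Section \ref{example} we give an example which is missing from the classification stated in its arXiv version.

\section{Irreducible lattices and their volumes}

Put $G_n=\PSL_2(\RR)^n=\PGL_2^+(\RR)^n$. For a lattice $\Gamma<G_n$ let $X_\Gamma=\Gamma\backslash\HH^n$ and
\[
\mu(\Gamma)=\frac1{(4\pi)^n}\int_{X_\Gamma}\prod_{i=1}^n\frac{dx_i\,dy_i}{y_i^2}.
\]
Throughout, $k$ is a totally real field with degree $m$, discriminant $d$, ring of integers $\oo$ and different $\dD$. Let $A$ be a quaternion algebra over $k$ which is split at exactly $n\geq2$ real places; in particular $n\leq m$. An ordering of these places gives an embedding $A^*/k^*\hookrightarrow\PGL_2(\RR)^n$, unique up to conjugation. For a maximal order $\OO\subset A$, let $\OO^1$ be its group of elements of reduced norm $1$, and let $\Gamma^1_\OO=\OO^1/\{\pm1\}$. This is a finitely generated irreducible lattice in $G_n$, and it is cocompact if $A$ is a division algebra. We use the following standard facts.

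\begin{enumerate}
\item[(F1)] \emph{Arithmeticity} (\cite[Chapter IX]{Margulis}, \cite[Theorem 3]{Borel66}). Let $\Gamma<G_n$ be an irreducible lattice, $n\geq 2$. For suitable $k$, $A$ and embedding, $\Gamma$ lies in $A^*/k^*$ and is commensurable with the groups $\Gamma^1_\OO$.
\item[(F2)] \emph{Shimizu's volume formula} (\cite{Shimizu}, \cite[IV.1]{Vigneras}). With the product taken over the finite primes ramified in $A$,
\[
\mu(\Gamma^1_\OO)=\frac{2\,d^{3/2}\zeta_k(2)}{(4\pi^2)^m}\prod_{\pP}(N\pP-1).
\]
\item[(F3)] \emph{Strong approximation} (\cite[III.4]{Vigneras}). For a finite set $S$ of primes, $\OO^1$ is dense in $\prod_{\pP\in S}\OO^1_\pP$.
\item[(F4)] The algebra $A$ has finitely many conjugacy classes of maximal orders (\cite[III.5]{Vigneras}). A lattice in $G_n$ has finite index in its normalizer (\cite[Chapter V]{Raghunathan}).
\end{enumerate}

The only analytic input is the formula from which Hecke derived the functional equation of $\zeta_k$, see \cite[XIII, \S3]{Lang}. For an ideal class $\KK$, let $\zeta(s,\KK)=\sum N\aA^{-s}$, summed over the integral ideals in $\KK$, and call $\KK'=[\dD]\KK^{-1}$ the \emph{twin} of $\KK$. Write $g(s)=\pi^{-s/2}\Gamma(s/2)$, where $\Gamma(\cdot)$ is the gamma function.

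\begin{enumerate}
\item[(F5)] \emph{Hecke's formula.} There are a constant $\kappa>0$ and functions $\omega_\KK\geq0$ on $[1,\infty)$ such that, for all $\KK$ and all real $s>1$,
\[
d^{s/2}g(s)^m\zeta(s,\KK)=\frac{\kappa}{s(s-1)}+\int_1^\infty\left(\omega_\KK(y)\,y^{s/2}+\omega_{\KK'}(y)\,y^{(1-s)/2}\right)\frac{dy}{y}.
\]
\end{enumerate}
The function $\omega_\KK$ is an average of theta series with the constant term removed. Neither its size nor that of $\kappa$ will matter.

\subsection{Fake products of projective lines}

\begin{definition}
Let $n\geq2$ and let $\Gamma<G_n$ be a torsion-free cocompact lattice. The manifold $X_\Gamma$ is a \emph{fake $(\PP^1)^n$} if $b_i(X_\Gamma)=b_i((\PP^1)^n)$ for all $i$. It is called \emph{irreducible} if $\Gamma$ is.
\end{definition}

For torsion-free cocompact $\Gamma$, the Gauss--Bonnet theorem gives the Euler number $e(X_\Gamma)=(-2)^n\mu(\Gamma)$. Since $(\PP^1)^n$ has Euler number $2^n$, a fake $(\PP^1)^n$ has $n$ even and $\mu(\Gamma)=1$.

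\section{The finiteness theorem}

Let $T$ be the set of primes of $k$ of norm $2$, and put $t=|T|$. Let $C$ be the quotient of the class group of $k$ by the subgroup generated by the primes in $T$, and put $h=|C|$.

\begin{lemma}\label{classes}
The number $M=e^{26}\,(2/9)^m\,2^{-t/2}\sqrt d$ satisfies
\[
M\geq1\qquad\text{and}\qquad h\leq 2M^2\zeta_k(2).
\]
\end{lemma}

\begin{proof}
For $c\in C$ let $Z_c(s)=\sum\bigl(\zeta(s,\KK)+\zeta(s,\KK')\bigr)$, summed over the ideal classes $\KK$ which map to $c$. By (F5), there are $\kappa_c>0$ and $\omega_c\geq0$ with
\[
s(s-1)\,d^{s/2}g(s)^mZ_c(s)=\kappa_c+s(s-1)\int_1^\infty\omega_c(y)\left(y^{s/2}+y^{(1-s)/2}\right)\frac{dy}{y}.
\]
The right side is nondecreasing for $s>1$, because $y^{s/2}+y^{(1-s)/2}=2y^{1/4}\cosh\bigl(\frac{2s-1}{4}\log y\bigr)$. So the logarithmic derivative of the left side is nonnegative. With $\psi$ the digamma function, this says
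\begin{equation}\label{upper}
-\frac{Z_c'}{Z_c}(s)\leq\frac1s+\frac1{s-1}+\frac12\log d-\frac m2\bigl(\log\pi-\psi(s/2)\bigr).
\end{equation}
Multiplying an ideal by a prime in $T$ does not change its class in $C$. Hence $Z_c(s)$ is the product of $(1-2^{-s})^{-t}$ and a Dirichlet series with nonnegative integer coefficients. Let $N_c\geq1$ be the first index at which this series has a nonzero coefficient. Then
\begin{equation}\label{lower}
-\frac{Z_c'}{Z_c}(s)\geq\frac{t\log2}{2^s-1}+\log N_c .
\end{equation}
Take $s=26/25$. Then $\frac1s+\frac1{s-1}<26$ and $2^s-1<2$. As $\psi$ is concave, with $\psi(\frac12)=-\gamma-\log4$ and $\psi'(\frac12)=\pi^2/2$, we also have
\[
\log\pi-\psi(s/2)\geq\log(4\pi)+\gamma-\frac{\pi^2}{100}>3.009>2\log\frac92 .
\]
Now (\ref{upper}) and (\ref{lower}) give $N_c\leq M$. Thus $M\geq1$ and $Z_c(2)\geq N_c^{-2}\geq M^{-2}$. Summing over $c\in C$ gives $2\zeta_k(2)\geq hM^{-2}$.
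\end{proof}

Now let $\Gamma\subset A^*/k^*$ be a lattice as in (F1). The reduced norm defines a homomorphism $\nu\colon\Gamma\to k^*/k^{*2}$. Its kernel $\Gamma^1$ contains $\Gamma\cap\Gamma^1_\OO$, so $\nu(\Gamma)$ is finite. Let $\Sigma$ be the finite set consisting of the primes in $T$, the primes ramified in $A$, and the primes at which some element of $\nu(\Gamma)$ has odd valuation.

\begin{lemma}\label{index}
We have $[\Gamma:\Gamma^1]\leq2^{m+|\Sigma|}h$. Moreover $\Gamma^1\subset\Gamma^1_\OO$ for some maximal order $\OO$, and
\[
\mu(\Gamma^1)\geq\frac{2\,d^{3/2}\zeta_k(2)}{(4\pi^2)^m}\prod_{\pP\in\Sigma}(N\pP-1).
\]
\end{lemma}

\begin{proof}
Let $R$ be the ring of $\Sigma$-integers of $k$. If $a\in k^*$ represents an element of $\nu(\Gamma)$, then $aR=\aA^2$ for a fractional ideal $\aA$ of $R$. The rule $a\mapsto[\aA]$ is a homomorphism $\nu(\Gamma)\to\Cl(R)$ whose kernel lies in $R^*/R^{*2}$. The latter group has order $2^{m+|\Sigma|}$ by the unit theorem, and $\Cl(R)$ is a quotient of $C$ since $T\subset\Sigma$. This proves the first claim.

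Write $\Gamma^1=\Delta/\{\pm1\}$, where $\Delta\subset A^*$ consists of elements of reduced norm $1$. Fix any maximal order $\OO_0$. Since $\Delta\cap\OO_0^1$ has finite index in $\Delta$, the sum $\sum_{x\in\Delta}x\OO_0$ is a full $\oo$-lattice in $A$. Its left order contains $\Delta$. We take for $\OO$ a maximal order containing this left order.

Let $S$ be the set of primes of $\Sigma\setminus T$ which are unramified in $A$. For $\pP\in S$ write $\OO_\pP=\End(L)$ with $L=\oo_\pP^2$, and choose $x\in A^*$ representing an element of $\Gamma$ such that $\Nrd(x)$ has odd valuation at $\pP$. As $x$ normalizes $\Delta$, the group $\Delta$ preserves both $L$ and $xL$. The odd valuation shows that $xL$ is not a scalar multiple of $L$. Scale $xL$ so that it lies in $L$ but not in $\pP L$. Its image in $L/\pP L$ is then a line preserved by $\Delta$.

So $\Delta$ fixes a point of $\prod_{\pP\in S}\PP^1(\oo/\pP)$. By (F3), $\OO^1$ acts transitively on this set, whence $[\Gamma^1_\OO:\Gamma^1]\geq\prod_{\pP\in S}(N\pP+1)$. The last claim follows from (F2), since $N\pP-1=1$ for $\pP\in T$.
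\end{proof}

\begin{thm}\label{bound}
Let $\Gamma<G_n$ be an irreducible lattice, $n\geq2$. With $k$ and $\Sigma$ as above, put $P=\prod_{\pP\in\Sigma\setminus T}\frac{N\pP-1}{2}\geq1$. Then
\begin{equation}\label{main}
\mu(\Gamma)\ \geq\ e^{-52}\left(\frac{10}{39}\right)^m\sqrt d\;P\ \geq\ e^{-78}\left(\frac{15}{13}\right)^m .
\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{index} and then Lemma \ref{classes} give
\[
\mu(\Gamma)=\frac{\mu(\Gamma^1)}{[\Gamma:\Gamma^1]}
\geq\frac{2\,d^{3/2}\zeta_k(2)\,P}{(8\pi^2)^m\,2^t\,h}
\geq\frac{d^{3/2}P}{(8\pi^2)^m\,2^tM^2}
=e^{-52}\left(\frac{81}{32\pi^2}\right)^m\sqrt d\;P .
\]
The first inequality follows, as $32\pi^2/81<3.9$. For the second, $M\geq1$ implies $\sqrt d\geq e^{-26}(9/2)^m$.
\end{proof}

\begin{thm}\label{finite}
For each $B>0$ there are only finitely many pairs consisting of an integer $n\geq2$ and a $G_n$-conjugacy class of irreducible lattices $\Gamma<G_n$ with $\mu(\Gamma)\leq B$.
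\end{thm}

\begin{proof}
Since $G_n$ has finite index in $\PGL_2(\RR)^n$, we may work up to conjugation in the larger group. By (\ref{main}) the degree $m$ is bounded, hence so are $n$, $d$ and $P$. Hermite's theorem leaves finitely many fields $k$. Every factor of $P$ is at least $1$, so the primes in $\Sigma$ have bounded norm, and there are finitely many sets $\Sigma$. A quaternion algebra is determined by its ramified places, so there are finitely many algebras $A$. By (F4), finitely many groups $\Gamma^1_\OO$ remain up to conjugation.

By Lemma \ref{index}, the index $[\Gamma:\Gamma^1]$ is bounded, and therefore so is
\[
[\Gamma^1_\OO:\Gamma^1]=[\Gamma:\Gamma^1]\,\mu(\Gamma)/\mu(\Gamma^1_\OO).
\]
As $\Gamma^1_\OO$ is finitely generated, this leaves finitely many groups $\Gamma^1$. Finally, $\Gamma$ lies between $\Gamma^1$ and its normalizer, which by (F4) leaves finitely many groups $\Gamma$.
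\end{proof}

\newtheorem{cor}[thm]{Corollary}
\begin{cor}\label{fake}
An irreducible fake $(\PP^1)^n$ has $n\leq545$, and there are finitely many of them up to isomorphism.
\end{cor}

\begin{proof}
Here $\mu(\Gamma)=1$, so (\ref{main}) gives $n\leq m\leq78/\log(15/13)<546$. Conjugate lattices have isomorphic quotients, so Theorem \ref{finite} gives the second claim.
\end{proof}

\begin{remark}
The constants were chosen to be easy to check. In \cite{Dz} the value $412$ is noted, and the refinements of \cite{CF} in \cite{Dz2,LSV} lead to much smaller bounds. If one is willing to quote Odlyzko's estimate $d>29.099^me^{-8.3185}$ (see \cite{Takeuchi}), then the first inequality in (\ref{main}) gives $n\leq173$ at once.
\end{remark}

\section{An example}\label{example}

This section is independent of the finiteness proof. Theorem B of the November 2014 arXiv version of \cite{Dz} lists two fake $(\PP^1)^4$ with $\Gamma\subset\Gamma^1_\OO$, both coming from quartic fields, and states that there are no others. A congruence subgroup at a ramified prime, of the kind used for fake quadrics in \cite{DR}, gives a further one.

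Let $k$ be the totally real quintic field of discriminant $24217$, defined by $f=x^5-5x^3-x^2+3x+1$. Since $2$ is a simple root of $f$ modulo $5$, the field $k$ has a prime $\pP$ of norm $5$. Let $A$ be ramified exactly at $\pP$ and at one real place, so that $n=4$, and let $\OO\subset A$ be a maximal order.

\begin{thm}
The group $\Gamma^1_\OO$ has a subgroup $\Gamma$ of index $3$ such that $X_\Gamma$ is a fake $(\PP^1)^4$.
\end{thm}

\begin{proof}
The residue field of $\OO_\pP$ is $\FF_{25}$. By (F3), reduction maps $\OO^1$ onto the group of norm-one elements of $\FF_{25}/\FF_5$, which has order $6$. The kernel lies in a pro-$5$ group. It has no element of order $5$, because the reduced trace of such an element would generate $\QQ(\sqrt5)$ inside $k$. So the kernel is torsion-free and maps isomorphically onto a subgroup $\Gamma<\Gamma^1_\OO$ of index $3$. This lattice is cocompact, since $A$ is a division algebra.

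As $f$ has no root modulo $2$ or $3$, each of these primes has at most two prime divisors in $k$, all of degree at least $2$. Bounding the other Euler factors by those of $\zeta_\QQ(2)^5$, we get $\zeta_k(2)\leq(16/15)^2(81/80)^2(\pi^2/9)^5<2$. By (F2),
\[
\mu(\Gamma)=\frac{24\cdot24217^{3/2}}{(4\pi^2)^5}\,\zeta_k(2)<\zeta_k(2)<2.
\]
By Hirzebruch's proportionality theorem \cite{Hirzebruch}, $\mu(\Gamma)$ is the holomorphic Euler characteristic of $X_\Gamma$, hence an integer. So $\mu(\Gamma)=1$ and $e(X_\Gamma)=16$. By Matsushima and Shimura \cite{MS}, a compact quotient of $\HH^n$ by an irreducible torsion-free lattice has the Betti numbers of $(\PP^1)^n$ in all degrees other than $n$. The Euler number then determines $b_4(X_\Gamma)=b_4((\PP^1)^4)$.
\end{proof}

The field $k$ is determined by $X_\Gamma$, so this variety differs from the two quartic examples.

\end{document}
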